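\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.2em}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ldel}{\underline\delta}
\newcommand{\udel}{\overline\delta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\title[A short proof of the $C^1$ entropy formula]
{A short proof of the Ledrappier--Young entropy formula for
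$C^1$ diffeomorphisms with dominated splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Tong's Ledrappier--Young entropy formula for
ergodic measures of $C^1$ diffeomorphisms with dominated splitting.
The transverse formula with arbitrary multiplicities and the equality
of metric and unstable entropy both follow from one cone estimate for
pairs of backward orbits and two pointwise inequalities for
conditional information. The proof uses no fake foliations,
holonomies, transverse metrics, or differentiation theorems.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The entropy of an invariant measure is governed by the rates at which
the dynamics expands and by the way the measure fills the expanding
directions. Ruelle's inequality \cite{Ruelle}, Pesin's formula
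\cite{Pesin}, and Young's formula on surfaces \cite{Young} are
instances of this principle. Ledrappier and Young \cite{LY1,LY2} found
its general form for $C^2$ diffeomorphisms: the entropy is the sum of
the positive Lyapunov exponents, each weighted by an increment of
conditional dimension along the flag of unstable manifolds. Brown
\cite{Brown} lowered the regularity to $C^{1+\text{H\"older}}$.

For $C^1$ diffeomorphisms, Pesin's invariant manifolds may fail to
exist \cite{Pugh}, but domination restores them \cite{ABC}. Under
domination, Gan, Tong, and Yang \cite{GTY} and Tong \cite{Tong2}
proved entropy formulas when the intermediate exponents are simple.
Tong \cite{Tong3} then obtained them for all multiplicities.

These proofs put a metric on the local quotient of one invariant
lamination by a faster one. In the $C^1$ setting, this takes fake
foliations, H\"older estimates for their holonomies, straightening
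maps, and partitions adapted to charts of varying size. Three lemmas
of dimension theory then carry the estimate on the quotient back to
the leaves. The opposite inequality and the fastest exponent each need
a further argument.

This paper reproves the three entropy formulas of \cite{Tong3} without
any geometry on the quotient. There are two observations. First, an
ordinary grid on the manifold, pushed forward from a time in the past,
already behaves as a transverse grid. A cone estimate and a
compactness argument give everything we need to know about it. Second,
the entropy increment and the dimension increment are growth rates of
the same pointwise mutual information, evaluated on two sequences of
partitions. Both inequalities between them therefore come from one
data-processing inequality.

\subsection{Entropy formulas}

Throughout, $f$ is a $C^1$ diffeomorphism of a closed Riemannian
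manifold $M$ of dimension $D$, with distance $d$, and $m$ is an
ergodic invariant Borel probability. Its metric entropy $h_m(f)$ is
finite. We follow the notation of \cite{Tong3}. The positive Lyapunov
exponents are $\lambda_1>\dots>\lambda_u$, and the Oseledets bundle
$E^{u,j}$ of $\lambda_j$ has dimension $d_j$. We let
$E^{(j)}=E^{u,1}\oplus\dots\oplus E^{u,j}$, and
$E^{\widehat{(j)}}$ is the sum of all other Oseledets bundles. In
particular, $E^u=E^{(u)}$ and $E^{cs}=E^{\widehat{(u)}}$ carry the
positive and the nonpositive exponents.

We call such a splitting $F_1\oplus\dots\oplus F_r$ \emph{dominated on
$\supp m$} if it extends from a set of full measure to a $Df$-invariant
splitting over $\supp m$, with constant dimensions, and there is
$N_0\ge1$ such that
\[
 |Df^{N_0}_xw|\le\tfrac12|Df^{N_0}_xv|
\]
whenever $1\le p<r$ and $v\in F_1\oplus\dots\oplus F_p$,
$w\in F_{p+1}\oplus\dots\oplus F_r$ are unit vectors at a point
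$x\in\supp m$. The bundles are then continuous. Some of them may be
zero.

Put $\rho_n(x,y)=d(f^{-n}x,f^{-n}y)$, $W^0(x)=\{x\}$, and
\[
 W^j(x)=\Bigl\{y\in M:\limsup_{n\to\infty}\frac1n\log\rho_n(x,y)
 \le-\lambda_j\Bigr\},\qquad 1\le j\le u.
\]
For each $j$, these sets form an $f$-invariant partition of $M$. If
$E^{(j)}\oplus E^{\widehat{(j)}}$ is dominated, then for almost every
$x$ the leaf $W^j(x)$ is a connected, injectively immersed $C^1$
manifold \cite[Proposition~8.9]{ABC}. We denote its intrinsic balls by
$B^j(x,r)$.

For measurable partitions, $\alpha\prec\beta$ means that $\beta$
refines $\alpha$. A partition $\zeta$ is \emph{increasing} if
$\zeta\prec f^{-1}\zeta$, and \emph{generating} if
$\bigvee_{n\ge0}f^{-n}\zeta$ is the point partition. It is
\emph{subordinate} to $W^j$ if, for almost every $x$, the atom
$\zeta(x)$ is a subset of $W^j(x)$ containing a leaf neighborhood of
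$x$. Let $\xi_j$ be any partition with these three properties, let
$m^j_x$ be its conditional measures, and define
\begin{gather*}
 h_j=H_m(f^{-1}\xi_j\mid\xi_j),\\
 \ldel_j=\liminf_{r\to0}\frac{\log m^j_x(B^j(x,r))}{\log r},\qquad
 \udel_j=\limsup_{r\to0}\frac{\log m^j_x(B^j(x,r))}{\log r}.
\end{gather*}
For $j=0$, the partition $\xi_0$ is the point partition and all three
numbers vanish. The partitions $\xi_j$ come from the construction of
Ledrappier and Strelcyn \cite{LS}, and the three numbers depend neither
on $\xi_j$ nor on the typical point $x$; see
\cite[Sections~1.2 and~3]{Tong2}. These facts serve only to give
meaning to the statements. The proofs work with any choice of the
$\xi_j$, nested or not.

The following are Theorems~1.1--1.3 of \cite{Tong3}. In the first, we
also allow $i=1$ and record the limit \eqref{eq:ratio}, which the proof
gives directly.

\begin{theorem}\label{thm:main}
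Let $1\le i\le u$, and assume that
$E^{(i-1)}\oplus E^{u,i}\oplus E^{\widehat{(i)}}$ is dominated on
$\supp m$. Then $\gamma_i=(h_i-h_{i-1})/\lambda_i$ satisfies
$0\le\gamma_i\le d_i$, and for almost every $x$,
\begin{equation}\label{eq:ratio}
 \lim_{r\to0}
 \frac{\log m^i_x(B^i(x,r))-\log m^{i-1}_x(B^{i-1}(x,r))}{\log r}
 =\gamma_i.
\end{equation}
In particular,
$\ldel_i-\ldel_{i-1}=\udel_i-\udel_{i-1}=\gamma_i$.
\end{theorem}

The unstable entropy is $h^u_m(f)=h_u$, which is zero when $u=0$.

\begin{theorem}\label{thm:unstable}
Assume that $E^u\oplus E^{cs}$ is dominated on $\supp m$. Then
$h_m(f)=h^u_m(f)$.
\end{theorem}

\begin{theorem}\label{thm:full}
Assume that $E^{u,1}\oplus\dots\oplus E^{u,u}\oplus E^{cs}$ is
dominated on $\supp m$. Then $\ldel_j=\udel_j=:\delta_j$ for
$0\le j\le u$, and the increments $\gamma_j=\delta_j-\delta_{j-1}$
satisfy
\[
 0\le\gamma_j\le d_j,\qquad
 h_j=\sum_{k=1}^j\lambda_k\gamma_k,\qquad
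 h_m(f)=\sum_{k=1}^u\lambda_k\gamma_k.
\]
\end{theorem}

For applications to measure dimension and to the invariance principle,
see \cite[Sections~1.3--1.4]{Tong3}.

\subsection{Related work}

The closest work is \cite{Tong3}, and we keep its main probabilistic
idea. Lemma~\ref{lem:comparison} is a form of the comparison weights of
\cite[Section~5.2]{Tong3}, and Proposition~\ref{prop:mass} follows the
scheme of \cite[Theorem~5.3]{Tong3}, with different cells and a
different geometric input. The underlying likelihood-ratio bound is
classical in information theory; see Algoet and Cover \cite{AC}.

The strategy of bounding the mass of thin tubes around strong leaves
is due to Ledrappier and Young \cite{LY1,LY2}, and Ben Ovadia \cite{BO}
studies such tubes further. Lemma~\ref{lem:change}(b) is a variant of
\cite[Lemma~3.1.2]{LY1}. The block estimate \eqref{eq:blocks} comes
from \cite[Section~8.1]{ABC}, and the cone argument is standard.
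Iterating backward until strong plaques become negligible is the usual
way to prove regularity of holonomies, as in \cite[Lemma~2.4]{GTY}.
Here it is used to define the cells. Our compactness step is in the
spirit of Bowen's treatment of entropy-expansive maps \cite{Bowen}.
Mutual information is used in the dimension theory of Furstenberg
measures by Ledrappier and Lessa \cite{LL}, and a data-processing
inequality appears in the work of Brown and Rodriguez Hertz \cite{BRH}
on Furstenberg entropy.

All the borrowed lemmas are proved below. Beyond the definitions
above, we assume only Oseledets' and Birkhoff's theorems and standard
measure and entropy theory \cite{Rokhlin}.

\subsection{Outline of the proof}

Let $\xi=\xi_i$, and let $\eta$ cut the atoms of $\xi$ along the leaves
of $W^{i-1}$. With $I$ denoting conditional information, put
$J(\alpha)=I(\alpha\mid\xi)-I(\alpha\mid\eta)$. We evaluate $J$ on three
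partitions.

On the cylinders $f^{-n}\xi$, it grows like $n(h_i-h_{i-1})$ by
Birkhoff's theorem. On a grid $\cD_n$ of mesh $r=e^{-\lambda_in}$, it
is essentially minus the numerator in \eqref{eq:ratio}. The third
partition $\cT_n$ is the image under $f^{Ln}$ of a grid of mesh about
$e^{-\lambda_i(L+1)n}$, where $L$ is a large constant. In a linear
model, it cuts the atoms of $\xi$ into tubes of width
$e^{-\lambda_in}$ around the strong leaves.

Up to small errors, on each atom of $\xi$ the cylinder determines the
grid cell, and the grid cell determines the tube. Since $J$ is
asymptotically monotone, we get, up to small multiples of $n$,
\[
 n(h_i-h_{i-1})\le J(\cT_n)\le J(\cD_n)\le J(f^{-n}\xi)
 =n(h_i-h_{i-1}).
\]
The first inequality is the main one. It holds because, during $n$
iterates, the tube and the current atom of $\xi$ almost determine any
fixed finite coarsening of $\eta$. The same estimate, with exponent
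zero and $L=0$, gives Theorem~\ref{thm:unstable}.

Sections~\ref{sec:geometry} and~\ref{sec:partitions} contain the
geometric and measure-theoretic tools. Sections~\ref{sec:lower}
and~\ref{sec:upper} prove the inequalities above, and
Section~\ref{sec:formulas} deduces the theorems.

\section{Geometric preliminaries}\label{sec:geometry}

To treat Theorems~\ref{thm:main} and~\ref{thm:unstable} together, we
fix $1\le i\le u+1$ and assume that $F_1\oplus F_2\oplus F_3$ is
dominated on $\supp m$, where
\[
 (F_1,F_2,F_3)=
 \begin{cases}
 (E^{(i-1)},E^{u,i},E^{\widehat{(i)}}),& i\le u,\\
 (E^u,E^{cs},0),& i=u+1.
 \end{cases}
\]
With the conventions $\lambda_{u+1}=0$ and $\lambda_0=\lambda_1+1$,
write $\lambda=\lambda_i$ and $\lambda'=\lambda_{i-1}$. If $F_p\ne0$,
let $\chi_p^-\le\chi_p^+$ be its extreme Lyapunov exponents. Thus
$\chi_1^-=\lambda'$ and $\chi_2^+\le\lambda$, and $\chi_2^\pm=\lambda$
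when $i\le u$. The number $\eps\in(0,1)$ is always rational, and so
small that $\lambda+2\eps<\lambda'$ and, if $F_3\ne0$,
$\chi_3^++\eps<\lambda$. Constants $C$ may change from line to line but
never depend on $n$.

\subsection{The cone estimate}

Decompose a vector as $v=v^1+v^2+v^3$ with $v^p\in F_p$, and put
$\|v\|=\max_p|v^p|$. This norm is uniformly equivalent to the Riemannian
one. The \emph{type} of $v$ is the least $p$ with $|v^p|=\|v\|$.

\begin{lemma}[Cone estimate]\label{lem:cone}
For each $\eps$, there are $N\ge1$, $r_*>0$, constants $C_k$ for
$k\ge1$, and an almost everywhere finite Borel function $A_\eps$ on
$\supp m$ with the following property. Suppose that $A_\eps(x)\le k$
and that $y,z\in M$ satisfy $\rho_n(x,y),\rho_n(x,z)\le r_*$ for all
$n\ge k$. Put $x_l=f^{-lN}x$ and
\[
 v_l=\exp_{x_l}^{-1}(f^{-lN}y)-\exp_{x_l}^{-1}(f^{-lN}z),\qquad l\ge k.
\]
Then the type of $v_l$ is nondecreasing in $l$, and for each $p$ with
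$F_p\ne0$:
\begin{enumerate}
\item if $v_l$ has type at most $p$, then
\[
 \rho_n(y,z)\le C_k\,e^{-(\chi_p^--\eps)n}d(y,z),\qquad 0\le n\le lN;
\]
\item if $v_l$ has type at least $p$, then
\[
 \rho_n(y,z)\ge C_l^{-1}e^{-(\chi_p^++\eps)n}d(y,z),\qquad n\ge0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $y\ne z$ and ignore zero bundles. Let $N$ be a multiple
of $2N_0$, and let $a_p(x)\ge b_p(x)$ be the largest and smallest
singular values of $Df^{-N}|_{F_p(x)}$. Domination gives
$4a_q\le b_p$ for $q<p$. We claim that, for large $N$, there is an
almost everywhere finite $A_\eps$ such that for all $p$ and $l$,
\begin{equation}\label{eq:blocks}
 \prod_{j<l}2a_p(x_j)\le A_\eps(x)e^{-(\chi_p^--\eps)lN},\qquad
 \prod_{j<l}\frac{2}{b_p(x_j)}\le A_\eps(x)e^{(\chi_p^++\eps)lN}.
\end{equation}
Let $\phi_n(x)$ be the logarithm of the operator norm of
$Df^{-n}|_{F_p(x)}$, or of its inverse. This is a subadditive sequence
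of continuous functions, and $\frac1s\int\phi_s\,dm$ tends to
$\chi=-\chi_p^-$, or to $\chi=\chi_p^+$, respectively. Cut $[0,N)$ into
blocks of length $s$ and two shorter end pieces, and average over the
$s$ ways of doing so. This gives
$\phi_N\le\frac1s\sum_{t<N}\phi_s\circ f^{-t}+c_s$, with $c_s$
independent of $N$. By Birkhoff's theorem, almost everywhere,
\[
 \limsup_{l\to\infty}\frac1{lN}\sum_{j<l}\bigl(\phi_N(x_j)+\log2\bigr)
 \le\frac1s\int\phi_s\,dm+\frac{c_s+\log2}{N}.
\]
The right side is less than $\chi+\eps$ if first $s$ and then $N$ are
large. This proves \eqref{eq:blocks}.

Let $\theta=\frac14\min_{p,x}b_p(x)>0$. Since $f$ is $C^1$, there is
$r_*>0$ such that, for every $x\in\supp m$, on the ball $|v|\le r_*$ the
map $\exp_x$ is $2$-bi-Lipschitz and
$\exp_{f^{-N}x}^{-1}\circ f^{-N}\circ\exp_x-Df^{-N}_x$ is
$\theta$-Lipschitz for $\|\cdot\|$. Hence $\|v_l\|$ is uniformly
comparable to $\rho_{lN}(y,z)$, and
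$\|v_{l+1}-Df^{-N}v_l\|\le\theta\|v_l\|$. If $v_l$ has type $p$, it
follows that
\[
 |v_{l+1}^p|\ge\tfrac34b_p(x_l)\|v_l\|,\qquad
 |v_{l+1}^q|\le2a_q(x_l)\|v_l\|\quad\text{for every }q.
\]
For $q<p$ we have $2a_q\le\frac12b_p$, so $|v^q_{l+1}|<|v^p_{l+1}|$.
Thus $v_{l+1}$ has type $p'\ge p$, and
\[
 \tfrac12b_p(x_l)\|v_l\|\le\|v_{l+1}\|\le2a_{p'}(x_l)\|v_l\|.
\]
Both $a_p$ and $b_p$ increase with $p$. For (a), multiply the upper
bounds between steps $k$ and $l$. For (b), multiply the lower bounds
from step $l$ onward. In both cases, apply \eqref{eq:blocks}. Since $f$
is bi-Lipschitz, the omitted initial steps and the times between
multiples of $N$ affect only the constants.
\end{proof}

\subsection{Uniform estimates on compact sets}

Fix $\eps$, and define the increasing partition
\begin{equation}\label{eq:xi}
 \xi=\xi_i\quad\text{if }i\le u,\qquad
 \xi=\bigvee_{n\ge0}f^n\cP\quad\text{if }i=u+1,
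\end{equation}
where $\cP$ is any finite Borel partition into sets of diameter at most
$r_*$. Define its refinement $\eta$ by
\[
 \eta(x)=\xi(x)\cap W^{i-1}(x).
\]
When $i\le u$, neither partition depends on $\eps$.

We restrict them to an invariant Borel set $X\subset\supp m$ of full
measure on which the following hold: all the functions $A_{\eps'}$ are
finite; the atoms of $\xi$ are the level sets of a real Borel function
$\psi$; the conditional measures $m_x^\xi$ depend only on the atom; and
$f^{-1}\xi$ refines $\xi$. If $i\le u$, we also require
$\xi(x)\subset W^i(x)$ and $m^\xi_x(W^i(x))=1$. In that case, dominated
convergence gives
\[
 \bar\rho_n(x):=\int\rho_n(x,w)\,dm_x^\xi(w)\longrightarrow0,
 \qquad x\in X.
\]

Call a compact set $K\subset X$ \emph{good} if $\psi|_K$ is continuous
and there is an integer $k$ such that $A_\eps\le k$ on $K$ and, when
$i\le u$, $\bar\rho_n\le r_*/2$ on $K$ for all $n\ge k$. Compact subsets
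and finite unions of good sets are good. By Lusin's theorem, some
increasing sequence of good sets has a union of full measure. Put
\[
 R_K=\{(y,z)\in K^2:z\in\xi(y)\},\qquad
 Z_K=\{(y,z)\in K^2:z\in\eta(y)\}.
\]

\begin{proposition}\label{prop:geometry}
Let $K$ be a good set.
\begin{enumerate}
\item The sets $R_K$ and $Z_K$ are compact.
\item For each compact $S\subset R_K\setminus Z_K$, there is $c>0$ such
that $\rho_n\ge ce^{-(\lambda+\eps)n}$ on $S$ for all $n\ge0$.
\end{enumerate}
If $i\le u$, there is also a constant $C$ such that, for all $n\ge0$:
\begin{enumerate}[start=3]
\item $\rho_n(y,z)\le Ce^{-(\lambda-\eps)n}d(y,z)$ on $R_K$, and
$\rho_n(y,z)\le Ce^{-(\lambda'-\eps)n}$ on $Z_K$.
\item For $x\in K$ and $\lambda\le a\le\lambda'-\eps$, the set
$f^{-n}(K\cap\xi(x))$ is covered by at most $Ce^{d_i(a-\lambda+\eps)n}$
balls of radius $Ce^{-an}$.
\end{enumerate}
\end{proposition}

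\begin{proof}
Continuity of $\psi|_K$ makes $R_K$ compact. We have $\rho_n\le r_*$ on
$R_K$ for $n\ge k$. For $i=u+1$ this follows from the choice of $\cP$,
and for $i\le u$ from $\rho_n(y,z)\le\bar\rho_n(y)+\bar\rho_n(z)$. So
Lemma~\ref{lem:cone} applies to any $x,y,z\in K$ in one atom of $\xi$.

First take $x=y$, and let $U_l$ be the set of $(y,z)\in R_K$ for which
$v_l$ has type at least $2$, that is, $|v_l^1|<\|v_l\|$. These sets are
open in $R_K$, increase with $l$, and miss the diagonal. We claim that
\begin{equation}\label{eq:open}
 R_K\setminus Z_K=\bigcup_{l\ge k}U_l.
\end{equation}
On $U_l$, Lemma~\ref{lem:cone}(b) gives
\begin{equation}\label{eq:slow}
 \rho_n(y,z)\ge C_l^{-1}e^{-(\lambda+\eps)n}d(y,z),\qquad n\ge0,
\end{equation}
so $z\notin W^{i-1}(y)$. If $y\ne z$ and $(y,z)$ lies in no $U_l$, then
$F_1\ne0$, and Lemma~\ref{lem:cone}(a) gives
\begin{equation}\label{eq:fast}
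 \rho_n(y,z)\le C_ke^{-(\lambda'-\eps)n}d(y,z),\qquad n\ge0.
\end{equation}
In particular $\rho_n(y,z)\to0$, so the lemma applies to this pair for
every rational $\eps'<\eps$, with a larger $k$. The alternative
\eqref{eq:slow} for $\eps'$ contradicts \eqref{eq:fast}. Hence
\eqref{eq:fast} holds for every $\eps'$, with some constant, and
$z\in W^{i-1}(y)$. This proves \eqref{eq:open}, and with it (a).
A compact set $S\subset R_K\setminus Z_K$ lies in a single $U_l$ and
stays away from the diagonal, so \eqref{eq:slow} gives (b).

Now let $i\le u$, and take any $x,y,z\in K$ in one atom of $\xi$. Since
$z\in W^i(y)$ and $\chi_3^++\eps<\lambda$, Lemma~\ref{lem:cone}(b) shows
that no $v_l$ has type $3$. Lemma~\ref{lem:cone}(a) with $p=2$ gives the
first bound in (c). The second is \eqref{eq:fast}.

As $f$ is bi-Lipschitz, it suffices to prove (d) for $n=lN$ with
$l\ge k$. Let $Y$ be a maximal subset of $K\cap\xi(x)$ whose distinct
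points satisfy $\rho_n(y,z)>C_k(\diam M)e^{-an}$. For such a pair and the
base point $x$, the vector $v_l$ cannot have type $1$, by
Lemma~\ref{lem:cone}(a). It therefore has type $2$, and
$|v_l^2|=\|v_l\|\ge C^{-1}e^{-an}$. So the $F_2$-components of the
vectors $\exp_{x_l}^{-1}(f^{-n}y)$, $y\in Y$, are
$C^{-1}e^{-an}$-separated. By (c), they lie in a ball of radius
$Ce^{-(\lambda-\eps)n}$ in the $d_i$-dimensional space $F_2(x_l)$.
Comparing volumes gives $\#Y\le Ce^{d_i(a-\lambda+\eps)n}$, and
maximality of $Y$ gives the cover.
\end{proof}

\section{Partitions and conditional information}\label{sec:partitions}

For measurable partitions $\alpha,\beta$, let
$I(\alpha\mid\beta)(x)=-\log m_x^\beta(\alpha(x))$, and let
$H(\alpha\mid\beta)$ be its integral. We use the following facts from
\cite{Rokhlin}. The chain rule
\[
 I(\alpha\vee\beta\mid\zeta)
 =I(\alpha\mid\zeta)+I(\beta\mid\zeta\vee\alpha)
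\]
holds almost everywhere. Refining $\beta$ does not increase
$H(\alpha\mid\beta)$, and $H(\alpha\mid\beta_l)\to H(\alpha\mid\beta)$
if $\beta_l$ increases to $\beta$ and $H(\alpha\mid\beta_1)<\infty$.
Every increasing $\zeta$ satisfies
$h(\zeta):=H(f^{-1}\zeta\mid\zeta)\le h_m(f)$.

For sequences of almost everywhere finite functions, write
\[
 \varphi_n\lesssim\varphi_n'\quad\text{if}\quad
 \limsup_{n\to\infty}\frac{\varphi_n-\varphi_n'}{n}\le0
 \quad\text{almost everywhere},
\]
and $\varphi_n\approx\varphi'_n$ if this holds in both directions. For
increasing $\zeta$, the chain rule and Birkhoff's theorem give
\begin{equation}\label{eq:birkhoff}
 I(f^{-n}\zeta\mid\zeta)=\sum_{k<n}I(f^{-1}\zeta\mid\zeta)\circ f^k
 \approx nh(\zeta).
\end{equation}

\subsection{Pointwise information inequalities}

The next three lemmas rest on one consequence of Markov's inequality
and the Borel--Cantelli lemma. For functions $w_n\ge0$ on a probability
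space,
\begin{equation}\label{eq:BC}
 \sup_n\int w_n<\infty\quad\Longrightarrow\quad
 \text{almost surely, }w_n\le n^2\text{ for all large }n.
\end{equation}

\begin{lemma}[Counting]\label{lem:counting}
Let $\alpha_n$ be finite partitions, $\beta_n$ measurable partitions,
and $G_n$ measurable sets. Suppose that the intersection of $G_n$ with
each atom of $\beta_n$ meets at most $q_n$ atoms of $\alpha_n$. Then for
almost every $x$ and all large $n$ with $x\in G_n$,
\[
 I(\alpha_n\mid\beta_n)(x)\le\log q_n+2\log n.
\]
\end{lemma}

\begin{proof}
The function $w_n=q_n^{-1}\mathbf 1_{G_n}e^{I(\alpha_n\mid\beta_n)}$ has
conditional integral at most $1$ on almost every atom of $\beta_n$.
Apply \eqref{eq:BC}.
\end{proof}

\begin{lemma}[Coarser conditioning]\label{lem:comparison}
Let the integer $p$ and the measurable partitions
$\cF_k,\alpha_k,\beta_k$ depend on $n$. Suppose that for large $n$ and
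$0\le k<p$,
\[
 \cF_{k+1}=\cF_k\vee\alpha_k,\qquad\beta_k\prec\cF_k,\qquad
 H(\alpha_k\mid\beta_k)<\infty.
\]
Then $I(\cF_p\mid\cF_0)\lesssim\sum_{k<p}I(\alpha_k\mid\beta_k)$.
\end{lemma}

\begin{proof}
Put $g_k(x)=m_x^{\beta_k}(\alpha_k(x))/m_x^{\cF_k}(\alpha_k(x))$. On a
typical atom of $\cF_k$, the measures $\nu=m_x^{\beta_k}$ and
$\mu=m_x^{\cF_k}$ do not depend on $x$. Since
$H(\alpha_k\mid\cF_k)<\infty$, the measure $\mu$ is carried by countably
many atoms $E$ of $\alpha_k$, and
\[
 \int g_k\,d\mu=\sum_{E:\,\mu(E)>0}\nu(E)\le1.
\]
The functions $g_0,\dots,g_{k-1}$ are constant on the atoms of $\cF_k$.
By induction, $w_n=g_0\cdots g_{p-1}$ has integral at most $1$. By the
chain rule,
$\log w_n=I(\cF_p\mid\cF_0)-\sum_{k<p}I(\alpha_k\mid\beta_k)$.
Apply \eqref{eq:BC}.
\end{proof}

The case $p=1$ says that, for any measurable partitions $\zeta_n$,
\begin{equation}\label{eq:monotone}
 I(\alpha_n\mid\beta_n\vee\zeta_n)\lesssim I(\alpha_n\mid\beta_n)
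 \qquad\text{if }H(\alpha_n\mid\beta_n)<\infty.
\end{equation}

\subsection{Grids and intrinsic balls}

For $0<r\le1$, choose a maximal $r/2$-separated subset of $M$ and assign
each point of $M$ to a nearest point of this set, breaking ties by a
fixed order. This defines a finite Borel partition $\cD(r)$, which we
call a grid. Two points in one atom are at distance less than $r$.
Comparing volumes shows that, for $t\ge1$,
\begin{equation}\label{eq:grid}
 \text{a set of diameter at most $tr$ meets at most $Ct^D$ atoms of
 $\cD(r)$.}
\end{equation}
When $i\le u$, put $r_n=e^{-\lambda n}$ and $\cD_n=\cD(r_n)$.

\begin{lemma}\label{lem:balls}
Let $i\le u$ and $j\in\{i-1,i\}$. For almost every $x$ and all large
$n$,
\[
 \bigl|I(\cD_n\mid\xi_j)(x)+\log m_x^j(B^j(x,r))\bigr|\le2\log n,
 \qquad r_{n+1}\le r\le r_n.
\]
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Otherwise, let $\nu$ be a typical
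conditional measure of $\xi_j$. Its leaf is a countable union of compact
disks $V$ on which the intrinsic distance is at most $2d$. Fix one, and
let $\cE_n=\cD_n\vee\cD(r_{n+1}/2)$. For $x\in V$, both $B^j(x,r)$ and
$\cD_n(x)$ contain $V\cap\cE_n(x)$ and lie in the ambient ball
$B(x,r_n)$. Moreover,
\[
 \int_V\frac{\nu(B(x,r_n))}{\nu(V\cap\cE_n(x))}\,d\nu(x)
 \le\sum_{E\in\cE_n}\nu\{y:d(y,E)<r_n\}\le C,
\]
because by \eqref{eq:grid} each $y$ is counted a bounded number of
times. By \eqref{eq:BC}, the integrand is eventually at most $n^2$ for
$\nu$-almost every $x\in V$.
\end{proof}

\subsection{The partition along strong leaves}

We now check that $\eta$ can be used in place of $\xi_{i-1}$.

\begin{lemma}\label{lem:change}
Let $\zeta,\zeta'$ be measurable partitions with
$I(\zeta'\mid\zeta)<\infty$ almost everywhere.
\begin{enumerate}
\item $I(\alpha_n\mid\zeta)\lesssim I(\alpha_n\mid\zeta')$ for any finite
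partitions $\alpha_n$.
\item If both are increasing and $\zeta'$ is generating, then
$h(\zeta)\le h(\zeta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:monotone} and
$I(\alpha_n\mid\zeta)\le
I(\zeta'\mid\zeta)+I(\alpha_n\mid\zeta\vee\zeta')$.

For (b), fix $l\ge0$ and consider the increasing partition
$\omega=\zeta\vee f^{-l}\zeta'$. The function $I(\omega\mid\zeta)$ is
finite almost everywhere, since
$H(f^{-l}\zeta'\mid\zeta\vee\zeta')\le lh(\zeta')$. Also,
$I(f^{-n}\zeta\mid\zeta)\le
I(\omega\mid\zeta)+I(f^{-n}\omega\mid\omega)$. By \eqref{eq:birkhoff},
\[
 h(\zeta)\le h(\omega)\le
 h(\zeta')+H(f^{-1}\zeta\mid\zeta\vee f^{-l}\zeta').
\]
The last term tends to zero as $l\to\infty$, because $\zeta'$ is
generating.
\end{proof}

\begin{proposition}\label{prop:eta}
The partition $\eta$ is measurable and increasing, and
\begin{equation}\label{eq:eta}
 f^{-n}\eta=\eta\vee f^{-n}\xi\quad(n\ge0),\qquad
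 h(\eta)=H(f^{-1}\xi\mid\eta)\le\min\{h(\xi),h_{i-1}\}.
\end{equation}
If $i\le u$, then $h(\eta)=h_{i-1}$ and
$I(\cD_n\mid\eta)\approx I(\cD_n\mid\xi_{i-1})$.
\end{proposition}

\begin{proof}
Take good sets $K_1\subset K_2\subset\cdots$ whose union $X'$ has full
measure. For compact $S\subset K_l$, let $[S]$ be its $\eta$-saturation
in $X'$. By Proposition~\ref{prop:geometry}(a), $[S]\cap K_{l'}$ is
compact for all $l'\ge l$, so $[S]$ is Borel. Let $S$ range over the
sets $K_l\cap\overline U$, with $U$ in a countable base of $M$. If
$y,z\in K_l$ lie in different atoms, the compact set $K_l\cap\eta(z)$
misses $y$. Hence one of the sets $[S]$ contains $y$ but not $z$. So
countably many saturated Borel sets separate the atoms, and $\eta$ is
measurable.

The first identity in \eqref{eq:eta} holds because $\xi$ is increasing
and $W^{i-1}$ is invariant. It shows that $\eta$ is increasing and that
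$h(\eta)=H(f^{-1}\xi\mid\eta)\le h(\xi)$.

Leaves are second countable. Thus, after a null set is discarded, a leaf
of $W^j$ meets only countably many atoms of $\xi_j$. The atoms of $\eta$
lie in leaves of $W^{i-1}$, so $I(\xi_{i-1}\mid\eta)<\infty$ almost
everywhere, and Lemma~\ref{lem:change} gives $h(\eta)\le h_{i-1}$. If
$i\le u$, the atoms of $\xi_{i-1}$ lie in leaves of $W^i$, so likewise
$I(\eta\mid\xi_{i-1})=I(\xi_i\mid\xi_{i-1})<\infty$. In this case $\eta$
is generating, since it refines $\xi_i$, and Lemma~\ref{lem:change}
applies in both directions.
\end{proof}

\section{Lower bound for transverse entropy}\label{sec:lower}

In this section $i\le u$. For a partition $\alpha$ with
$H(\alpha\mid\xi)<\infty$, put
\[
 J(\alpha)=I(\alpha\mid\xi)-I(\alpha\mid\eta).
\]
This is the pointwise mutual information of $\alpha$ and $\eta$ given
$\xi$. By \eqref{eq:birkhoff} and Proposition~\ref{prop:eta},
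\begin{equation}\label{eq:cylinders}
 J(f^{-n}\xi)=I(f^{-n}\xi\mid\xi)-I(f^{-n}\eta\mid\eta)
 \approx n(h_i-h_{i-1}).
\end{equation}

\begin{lemma}[Data processing]\label{lem:data}
If $H(\alpha_n\mid\xi)$ and $H(\beta_n\mid\xi)$ are finite, then
\[
 J(\beta_n)\lesssim J(\alpha_n)+I(\beta_n\mid\xi\vee\alpha_n).
\]
\end{lemma}

\begin{proof}
The chain rule gives
\begin{align*}
 J(\alpha_n\vee\beta_n)-J(\beta_n)
 &=I(\alpha_n\mid\xi\vee\beta_n)-I(\alpha_n\mid\eta\vee\beta_n),\\
 J(\alpha_n\vee\beta_n)-J(\alpha_n)
 &=I(\beta_n\mid\xi\vee\alpha_n)-I(\beta_n\mid\eta\vee\alpha_n).
\end{align*}
Since $\xi\prec\eta$, the first line and \eqref{eq:monotone} give
$J(\beta_n)\lesssim J(\alpha_n\vee\beta_n)$. The second line is at most
$I(\beta_n\mid\xi\vee\alpha_n)$.
\end{proof}

\begin{proposition}[Lower entropy bound]\label{prop:lower}
We have $J(\cD_n)\lesssim n(h_i-h_{i-1})$.
\end{proposition}

\begin{proof}
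Take a good set $K$ of positive measure, and let $G_n$ be the union of
the sets $f^{-k}K$ with $(1-\eps)n\le k\le n$. By Birkhoff's theorem,
almost every point lies in $G_n$ for all large $n$. For such $k$, if
$y,z\in f^{-k}K$ lie in one atom of $f^{-n}\xi$, then
$(f^ky,f^kz)\in R_K$. Proposition~\ref{prop:geometry}(c) gives
\[
 d(y,z)\le Ce^{-(\lambda-\eps)k}\le Ce^{(\lambda+1)\eps n}r_n.
\]
By \eqref{eq:grid}, the intersection of $G_n$ with an atom of
$f^{-n}\xi$ meets at most $C(n+1)e^{D(\lambda+1)\eps n}$ atoms of
$\cD_n$. Lemmas~\ref{lem:data} and~\ref{lem:counting}, together with
\eqref{eq:cylinders}, yield
\[
 J(\cD_n)\lesssim J(f^{-n}\xi)+I(\cD_n\mid f^{-n}\xi)
 \lesssim n(h_i-h_{i-1})+D(\lambda+1)\eps n.
\]
Since $J(\cD_n)$ does not depend on $\eps$, we may let $\eps\to0$.
\end{proof}

\section{Upper bound for transverse entropy}\label{sec:upper}

\subsection{Mass of a transported cell}

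Here $1\le i\le u+1$. Fix an integer $L\ge0$, and put
\[
 \tau_n=e^{-(\lambda+2\eps)(L+1)n},\qquad \cT_n=f^{Ln}\cD(\tau_n).
\]
Two points $y,z$ in one atom of $\cT_n$ satisfy $\rho_{Ln}(y,z)<\tau_n$.

\begin{proposition}\label{prop:mass}
We have $n\bigl(h(\xi)-h(\eta)\bigr)\lesssim I(\cT_n\mid\xi)$.
\end{proposition}

\begin{proof}
Fix $\kappa>0$. The partition $\eta$ is an increasing limit of finite
Borel partitions of $X'$ into unions of $\eta$-atoms, where $X'$ is the
set from the proof of Proposition~\ref{prop:eta}. By \eqref{eq:eta}, one
of them, say $\cQ$, satisfies
\[
 H(f^{-1}\xi\mid\xi\vee\cQ)\le h(\eta)+\kappa.
\]
Choose a good set $K\subset X'$ that meets every atom of $\cQ$ in a
compact set, and put
\[
 \cK=\{K,M\setminus K\},\qquad
 \cQ'=\{Q\cap K:Q\in\cQ\}\cup\{M\setminus K\}.
\]
By inner regularity, we can take $m(K)$ so close to $1$ that
$H(\cK)\le\kappa$ and
$H(\cQ\mid\cQ')\le m(M\setminus K)\log\#\cQ\le\kappa$. Then
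$\alpha=f^{-1}(\xi\vee\cK)$ and $\beta=\xi\vee\cQ'$ satisfy
\begin{equation}\label{eq:onestep}
 H(\alpha\mid\beta)
 \le H(\cK)+H(\cQ\mid\cQ')+H(f^{-1}\xi\mid\xi\vee\cQ)
 \le h(\eta)+3\kappa.
\end{equation}

For $0\le k\le n$, let
\[
 \cF_k=\cT_n\vee f^{-k}\xi\vee\bigvee_{t=0}^kf^{-t}\cK,
 \qquad\text{so that}\qquad\cF_{k+1}=\cF_k\vee f^{-k}\alpha.
\]
We claim that for all large $n$,
\begin{equation}\label{eq:claim}
 f^{-k}\beta\prec\cF_k,\qquad 0\le k<n.
\end{equation}
The pairs in $R_K$ that are separated by $\cQ$ form a compact set $S$
disjoint from $Z_K$. Let $c$ be its constant in
Proposition~\ref{prop:geometry}(b). Take $y,z\in X$ in one atom of
$\cF_k$. The points $f^ky,f^kz$ lie in one atom of $\xi$, and either
both or neither lie in $K$. If $\cQ'$ separates them, then
$(f^ky,f^kz)\in S$, and hence
\[
 ce^{-(\lambda+\eps)(L+1)n}\le\rho_{Ln+k}(f^ky,f^kz)
 =\rho_{Ln}(y,z)<e^{-(\lambda+2\eps)(L+1)n}.
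\]
This is impossible once $e^{-\eps n}\le c$, which proves
\eqref{eq:claim}.

Lemma~\ref{lem:comparison}, Birkhoff's theorem, and \eqref{eq:onestep}
now give
\[
 I(\cF_n\mid\cF_0)\lesssim\sum_{k<n}I(\alpha\mid\beta)\circ f^k
 \lesssim n(h(\eta)+3\kappa).
\]
Since $\cF_n$ refines $f^{-n}\xi$, the chain rule and
\eqref{eq:birkhoff} give
\[
 nh(\xi)\approx I(f^{-n}\xi\mid\xi)
 \le I(\cT_n\mid\xi)+I(\cK\mid\xi\vee\cT_n)+I(\cF_n\mid\cF_0).
\]
Finally, $I(\cK\mid\xi\vee\cT_n)\lesssim0$ by Lemma~\ref{lem:counting}.
Let $\kappa\to0$ along a sequence.
\end{proof}

\subsection{From transported cells to the grid}

\begin{proposition}[Upper entropy bound]\label{prop:upper}
If $i\le u$, then
\[
 n(h_i-h_{i-1})\lesssim J(\cD_n)\qquad\text{and}\qquad
 h_i-h_{i-1}\le\lambda_id_i.
\]
\end{proposition}

\begin{proof}
Fix $L$ with $(L+1)\lambda<L\lambda'$. Take $\eps$ so small that
$a=(\lambda+2\eps)(L+1)/L$ is at most $\lambda'-\eps$, and put
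$\sigma=(3L+2)\eps$. Note that $\tau_n=e^{-aLn}$. For a good set $K$ and
$x\in K$, Proposition~\ref{prop:geometry}(c) at time $Ln$ gives
\begin{align*}
 \diam f^{-Ln}\bigl(K\cap\eta(x)\bigr)
 &\le Ce^{-(\lambda'-\eps)Ln}\le C\tau_n,\\
 \diam f^{-Ln}\bigl(K\cap\xi(x)\cap\cD_n(x)\bigr)
 &\le Ce^{-(\lambda-\eps)Ln}e^{-\lambda n}=Ce^{\sigma n}\tau_n.
\end{align*}
By Proposition~\ref{prop:geometry}(d), the set $f^{-Ln}(K\cap\xi(x))$ is
covered by at most $Ce^{d_i(\lambda+\sigma)n}$ balls of radius
$C\tau_n$. In each of these three cases, \eqref{eq:grid} bounds the
number of atoms of $\cD(\tau_n)$ that the set meets. Apply
Lemma~\ref{lem:counting} with $G_n=K$, and let $K$ run through good sets
whose union has full measure. We obtain
\[
 I(\cT_n\mid\eta)\lesssim0,\qquad
 I(\cT_n\mid\xi\vee\cD_n)\lesssim D\sigma n,\qquad
 I(\cT_n\mid\xi)\lesssim d_i(\lambda+\sigma)n.
\]
Proposition~\ref{prop:mass}, the first two estimates, and
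Lemma~\ref{lem:data} give
\[
 n(h_i-h_{i-1})\lesssim I(\cT_n\mid\xi)\approx J(\cT_n)
 \lesssim J(\cD_n)+D\sigma n.
\]
Proposition~\ref{prop:mass} and the third estimate give
$h_i-h_{i-1}\le d_i(\lambda+\sigma)$. Let $\eps\to0$ with $L$ fixed, so
that $\sigma\to0$.
\end{proof}

\section{Entropy formulas}\label{sec:formulas}

\subsection{The transverse entropy formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:eta} and~\ref{prop:upper} give
$0\le\gamma_i\le d_i$. By Propositions~\ref{prop:eta},
\ref{prop:lower}, and~\ref{prop:upper},
\[
 I(\cD_n\mid\xi_i)-I(\cD_n\mid\xi_{i-1})\approx J(\cD_n)
 \approx n\lambda_i\gamma_i.
\]
By Lemma~\ref{lem:balls}, for almost every $x$ and uniformly for
$r_{n+1}\le r\le r_n$,
\[
 \log m_x^i(B^i(x,r))-\log m_x^{i-1}(B^{i-1}(x,r))
 =-n\lambda_i\gamma_i+o(n).
\]
Dividing by $\log r=-n\lambda_i+O(1)$ proves \eqref{eq:ratio}. Taking
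lower and upper limits gives $\ldel_i=\ldel_{i-1}+\gamma_i$ and
$\udel_i=\udel_{i-1}+\gamma_i$.
\end{proof}

\subsection{The unstable entropy formula}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Take $i=u+1$ and $L=0$. Then $\lambda=0$, and the partition $\xi$ in
\eqref{eq:xi} satisfies $h(\xi)=h_m(f,\cP)$. The grid
$\cT_n=\cD(e^{-2\eps n})$ has at most $Ce^{2D\eps n}$ atoms, so
$I(\cT_n\mid\xi)\lesssim2D\eps n$ by Lemma~\ref{lem:counting}.
Propositions~\ref{prop:mass} and~\ref{prop:eta} give
\[
 h_m(f,\cP)\le h(\eta)+2D\eps\le h_u+2D\eps.
\]
Every finite Borel partition has a finite refinement $\cP$ with atoms of
diameter at most $r_*$. Hence $h_m(f)\le h_u+2D\eps$. Let $\eps\to0$,
and recall that $h_u=h(\xi_u)\le h_m(f)$.
\end{proof}

\subsection{The full entropy formula}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Grouping consecutive bundles preserves domination. So
Theorem~\ref{thm:main} applies for every $1\le i\le u$, and
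Theorem~\ref{thm:unstable} applies as well. Summing the increments from
$h_0=\ldel_0=\udel_0=0$ gives
\[
 \ldel_j=\udel_j=\sum_{k=1}^j\gamma_k,\qquad
 h_j=\sum_{k=1}^j\lambda_k\gamma_k,
\]
with $0\le\gamma_k\le d_k$. Finally, $h_m(f)=h_u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC}
F.~Abdenur, C.~Bonatti, and S.~Crovisier, \emph{Nonuniform hyperbolicity
for $C^1$-generic diffeomorphisms}, Israel J. Math. \textbf{183} (2011),
1--60.

\bibitem{AC}
P.~H. Algoet and T.~M. Cover, \emph{A sandwich proof of the
Shannon--McMillan--Breiman theorem}, Ann. Probab. \textbf{16} (1988),
899--909.

\bibitem{BO}
S.~Ben~Ovadia, \emph{Tubular dimension: leaf-wise asymptotic local
product structure, and entropy and volume growth}, Comm. Math. Phys.
\textbf{407} (2026), Paper No.~179.

\bibitem{Bowen}
R.~Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc.
\textbf{164} (1972), 323--331.

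\bibitem{Brown}
A.~Brown, \emph{Smoothness of stable holonomies inside center-stable
manifolds}, Ergodic Theory Dynam. Systems \textbf{42} (2022),
3593--3618.

\bibitem{BRH}
A.~Brown and F.~Rodriguez~Hertz, \emph{Entropy formula for Furstenberg
entropy: invariance principle and exact dimensionality of contracting
stationary measures}, 2026, Preprint, arXiv:2611.41798.

\bibitem{GTY}
S.~Gan, Y.~Tong, and J.~Yang, \emph{Ledrappier--Young entropy formula for
$C^1$ diffeomorphisms with dominated splitting. Part 1: Unstable entropy
formula and invariance principle}, 2025, Preprint, arXiv:2509.16981.

\bibitem{LL}
F.~Ledrappier and P.~Lessa, \emph{Exact dimension of Furstenberg
measures}, Geom. Funct. Anal. \textbf{33} (2023), 245--298.

\bibitem{LS}
F.~Ledrappier and J.-M. Strelcyn, \emph{A proof of the estimation from
below in Pesin's entropy formula}, Ergodic Theory Dynam. Systems
\textbf{2} (1982), 203--219.

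\bibitem{LY1}
F.~Ledrappier and L.-S. Young, \emph{The metric entropy of
diffeomorphisms. Part I. Characterization of measures satisfying Pesin's
entropy formula}, Ann. of Math. (2) \textbf{122} (1985), 509--539.

\bibitem{LY2}
F.~Ledrappier and L.-S. Young, \emph{The metric entropy of
diffeomorphisms. Part II. Relations between entropy, exponents and
dimension}, Ann. of Math. (2) \textbf{122} (1985), 540--574.

\bibitem{Pesin}
Ya.~B. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic
theory}, Russian Math. Surveys \textbf{32} (1977), no.~4, 55--114.

\bibitem{Pugh}
C.~C. Pugh, \emph{The $C^{1+\alpha}$ hypothesis in Pesin theory}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{59} (1984), 143--161.

\bibitem{Rokhlin}
V.~A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving
transformations}, Russian Math. Surveys \textbf{22} (1967), no.~5,
1--52.

\bibitem{Ruelle}
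D.~Ruelle, \emph{An inequality for the entropy of differentiable maps},
Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{Tong2}
Y.~Tong, \emph{Ledrappier--Young entropy formula for $C^1$
diffeomorphisms with dominated splitting. Part 2: Entropy formulas and
measure dimension}, 2026, Preprint, arXiv:2606.13384.

\bibitem{Tong3}
Y.~Tong, \emph{Ledrappier--Young entropy formula for $C^1$
diffeomorphisms with dominated splitting. Part 3: Full formula with
arbitrary multiplicities}, 2026, Preprint, arXiv:2610.31086.

\bibitem{Young}
L.-S. Young, \emph{Dimension, entropy and Lyapunov exponents}, Ergodic
Theory Dynam. Systems \textbf{2} (1982), 109--124.

\end{thebibliography}
\end{document}
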